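\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inn}{{\rm int}}
\newcommand{\out}{{\rm out}}

\begin{document}
\title[A short proof of strong dynamical localization]{A short proof that multi-scale analysis implies strong dynamical localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik and Stollmann on strong dynamical localization, including the multi-scale induction on which it rests. The proof also yields a larger range of moments and bounds in the Hilbert--Schmidt norm.
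\end{abstract}
\maketitle

\section{Introduction}

This paper contains an elementary and self-contained proof that an initial length scale estimate and a weak Wegner estimate imply dynamical localization in expectation. The absence of transport in random media was predicted by Anderson \cite{a}. Fr\"ohlich and Spencer \cite{fs} created multi-scale analysis to study it, and the variable energy form in common use is due to von Dreifus and Klein \cite{vdk}. Germinet and De Bi\`evre \cite{gdb} deduced almost sure dynamical localization from it. Damanik and Stollmann \cite[Theorem 3.1, Corollary 3.2]{ds} then proved that
\begin{equation}\label{sdl}
\EE\Big\{\sup_{t}\big\||X|^pe^{-itH(\omega)}P_I(H(\omega))\chi_K\big\|\Big\}<\infty
\end{equation}
for compact $K$. Their proof covers $p<\min\{2\xi_0,\frac12(q-d)\}$, where $\xi_0$ and $q$ are the exponents in the initial estimate and in the Wegner estimate.

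A proof of this theorem has two parts. The first is an induction showing that two distant cubes are rarely bad at the same energy. It is quoted in \cite{ds} from \cite{st}; see also \cite{ki,kl}. There one uses scales $L_{k+1}\approx L_k^\alpha$, merges the bad cubes into larger separated regions, follows a resolvent expansion into and out of these regions, and keeps track of a decay rate which decreases from scale to scale. The fixed energy induction in \cite{c2} is shorter. However, the passage to variable energies in that paper needs a Wegner estimate on energy windows far wider than those available in \cite{ds}.

The second part leads from the two-cube estimate to \eqref{sdl}. In \cite{ds} it rests on counting centers of localization. Germinet and Klein \cite{gk} found a much shorter argument: they split the energies according to which of the two cubes is good, and use a generalized eigenfunction expansion. Chulaevsky \cite{c1,c2} replaced the expansion by Bessel's inequality in finite volume, followed by an infinite volume limit.

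Our main simplification concerns the first part. We run a single two-cube induction on scales $L_{k+1}=YL_k$, with the same notion of a good cube on all scales. Around \emph{each} site we draw four spheres. Unless there are four disjoint bad cubes, one of the spheres carries good cubes only. This gives one contraction inequality, \eqref{contr} below, which holds at good and bad sites alike. Hence no bad regions have to be constructed and no decay rate has to be followed. For the second part we use the splitting of \cite{gk}. Under the hypotheses of \cite{ds} it can be done in a few lines in an eigenbasis of $H(\omega)$ itself, without generalized eigenfunctions or a limit. We obtain \eqref{sdl} for all
$$
0\le p<q-d,
$$
regardless of $\xi_0$. No result from localization theory is quoted in the proof.

Besides the splitting, we have borrowed the following ideas. The two-cube formulation, the treatment of double resonances, the bound of three on the number of disjoint bad cubes, and the compensation of a non-resonant step by a good one come from the method of \cite{vdk}. Geometric scales occur in \cite{sp} and, with sub-exponential decay at fixed energy, in one of the four inductions of the bootstrap in \cite{gk}. Spherical layers free of bad cubes are used in \cite{cs}. What we have not found elsewhere is the choice of a sphere site by site and the resulting form of the two-cube induction.

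Section 2 presents the set-up and the induction, Section 3 the main theorem, and Section 4 a consequence for concrete models.

\section{The multi-scale induction}

We work in the abstract framework of \cite{ds}. Let $|\cdot|$ be the maximum norm on $\RR^d$ and $\Lambda_L(x)=\{y:|y-x|<L/2\}$. A length is \emph{suitable} if it is an odd multiple of $3$, and $\Lambda=\Lambda_L(x)$ is suitable if $L$ is suitable and $x\in\ZZ^d$. We put
$$
\Lambda^\inn=\Lambda_{L/3}(x),\qquad \Lambda^\out=\Lambda_L(x)\setminus\Lambda_{L-2}(x),
$$
and write $\chi_\Lambda^\inn=\chi_{L,x}^\inn$ and $\chi_\Lambda^\out=\chi_{L,x}^\out$ for the characteristic functions. Decompositions into cubes are understood up to null sets.

For each suitable $\Lambda$ we are given a self-adjoint operator $H_\Lambda(\omega)$ in $L^2(\Lambda)$, depending measurably on the point $\omega$ of a probability space, which we take to be complete. Its resolvent is $R_\Lambda(E)$, and $P_J(\cdot)$ denotes spectral projections. Fix a bounded open set $I_0\subset\RR$ and numbers
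$$
q>d,\qquad 0<\Theta<\beta<1.
$$
We use four conditions.

\medskip\noindent
{\bf (INDY)} The operators belonging to pairwise disjoint cubes are independent.

\medskip\noindent
{\bf (GRI)} There is $C_{\rm geom}$ such that for suitable $\Lambda'\subset\Lambda$, sets $A\subset(\Lambda')^\inn$ and $B\subset\Lambda\setminus\Lambda'$, and $E\in I_0$ in both resolvent sets,
$$
\|\chi_BR_{\Lambda}(E)\chi_A\|\le C_{\rm geom}\,\|\chi_BR_{\Lambda}(E)\chi_{\Lambda'}^\out\|\,\|\chi_{\Lambda'}^\out R_{\Lambda'}(E)\chi_A\|.
$$

\noindent
{\bf (WEYL)} For every interval $J\subset I_0$ there is $C_J$ with $\tr P_J(H_\Lambda(\omega))\le C_J|\Lambda|$ for all $\omega$ and all suitable $\Lambda$.

\medskip\noindent
{\bf (W)} There is $L_{\rm W}$ such that for $E\in I_0$ and suitable $\Lambda$ of side $L\ge L_{\rm W}$,
$$
\PP\{\dist(E,\sigma(H_\Lambda))\le e^{-L^\Theta}\}\le L^{-q}.
$$

\begin{definition}
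A suitable cube $\Lambda$ of side $L$ is \emph{$E$-good} if $E\notin\sigma(H_\Lambda)$ and
$$
\|\chi_\Lambda^\out R_\Lambda(E)\chi_\Lambda^\inn\|\le e^{-L^\beta}.
$$
Otherwise it is \emph{$E$-bad}. For an interval $J\subset I_0$ we set
\begin{align*}
B_J(L;x,y)&=\{\omega:\text{$\Lambda_L(x)$ and $\Lambda_L(y)$ are both $E$-bad for some $E\in J$}\},\\
b_J(L)&=\sup\{\PP(B_J(L;x,y)):x,y\in\ZZ^d,\ |x-y|\ge L\}.
\end{align*}
\end{definition}

Badness is jointly measurable in $(\omega,E)$. By the measurable projection theorem, $B_J(L;x,y)$ therefore lies in the completed $\sigma$-algebra generated by the two operators involved.

\begin{theorem}\label{msa}
Assume {\rm (INDY), (GRI), (WEYL)} and {\rm (W)}. There are an odd integer $Y=Y(\beta)>1$ and numbers $\epsilon=\epsilon(d,\beta,q)>0$ and $L^*=L^*(d,\beta,\Theta,q,C_{\rm geom},L_{\rm W})$ with the following property. If $I\subset I_0$ is an interval and $b_I(L_0)\le\epsilon$ for some suitable $L_0\ge L^*$, then there is $C<\infty$ such that
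$$
b_I(L_k)\le C\,L_k^{d-q}\qquad\text{for } L_k=Y^kL_0,\quad k\ge0.
$$
\end{theorem}

The idea is the following. A non-resonant cube of side at most $Y\ell$ costs a factor of order $e^{(Y\ell)^\Theta}$ in (GRI), and a good cube of side $\ell$ gains a factor $e^{-\ell^\beta}$. Since $Y$ is fixed and $\Theta<\beta$, the cost is negligible against the gain. We can thus afford to pay it in every step, whether or not a bad cube is nearby.

\begin{proof}[{\bf Proof}]
As $\beta<1$, we can choose an even integer $N>0$ such that
$$
Y:=11N+1\quad\text{satisfies}\quad Y^\beta<N.
$$
In Steps 1 and 2, $\ell$ is suitable, $L=Y\ell$ and $\delta=e^{-L^\Theta}$. A suitable cube $\Lambda'$ is called \emph{$E$-resonant} if $\dist(E,\sigma(H_{\Lambda'}))\le\delta/2$.

Given a suitable cube $\Lambda=\Lambda_L(x)$, define for $n\in\ZZ^d$ and $r\in\{0,1,2,3\}$
$$
Q_n=\Lambda_{\ell/3}(x+\tfrac\ell3n),\qquad \Lambda(n,r)=\Lambda_{(2r+1)\ell}(x+\tfrac\ell3n).
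$$
The cube $\Lambda(n,r)$ is suitable and consists of the cells $Q_m$ with $|m-n|\le3r+1$. The set $\Lambda(n,r)^\inn$ contains $Q_n$, and $\Lambda(n,r)^\out$ is covered by the at most $21^d$ cells indexed by the sphere
$$
S(n,r)=\{m\in\ZZ^d:|m-n|=3r+1\}.
$$
Let $\cC(\Lambda)$ be the family consisting of $\Lambda$ and all $\Lambda(n,r)\subset\Lambda$. It has at most $M:=5(3Y)^d$ members, all with sides between $\ell$ and $L$.

\medskip
{\bf Step 1.} \emph{There is $\ell_*=\ell_*(d,\beta,\Theta,C_{\rm geom})$ such that for $\ell\ge\ell_*$ and $E\in I_0$ the following holds. If $\cC(\Lambda)$ contains neither an $E$-resonant cube nor four pairwise disjoint $E$-bad cubes of side $\ell$, then $\Lambda$ is $E$-good.}

\smallskip
{\it Proof.} All cubes in $\cC(\Lambda)$ have resolvents of norm at most $2e^{L^\Theta}$. In particular,
$$
f(n):=\|\chi_\Lambda^\out R_\Lambda(E)\chi_{Q_n}\|\le2e^{L^\Theta}.
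$$
Put $\rho=\frac32(Y-1)$. If $|n|+3r+1\le\rho$, then $\Lambda(n,r)$ is contained in $\Lambda_{L-2\ell/3}(x)$ and so does not meet $\Lambda^\out$. In this case (GRI) gives, with $c=21^dC_{\rm geom}$,
\begin{equation}\label{gri}
f(n)\le c\,\big\|\chi^\out_{\Lambda(n,r)}R_{\Lambda(n,r)}(E)\chi^\inn_{\Lambda(n,r)}\big\|\max_{m\in S(n,r)}f(m).
\end{equation}

Let $|n|\le\rho-11$. Points $m,m'$ on two different spheres among $S(n,0),\dots,S(n,3)$ satisfy $|m-m'|\ge3$, so $\Lambda(m,0)$ and $\Lambda(m',0)$ are disjoint. Hence there is an $r$ such that $\Lambda(m,0)$ is $E$-good for every $m\in S(n,r)$. Apply \eqref{gri} first to $(n,r)$ and then to $(m,0)$ for each $m\in S(n,r)$. This yields
\begin{equation}\label{contr}
f(n)\le2c^2e^{L^\Theta-\ell^\beta}\max_{|m-n|\le11}f(m)\qquad\text{whenever }|n|\le\rho-11.
\end{equation}
Now $\Lambda^\inn$ consists of the $Y^d$ cells $Q_n$ with $|n|\le\frac12(Y-1)=\rho-11N$. Starting from any of them, we can iterate \eqref{contr} $N$ times. Therefore
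$$
\|\chi_\Lambda^\out R_\Lambda(E)\chi_\Lambda^\inn\|\le2Y^d(2c^2)^N\exp\big((N+1)Y^\Theta\ell^\Theta-N\ell^\beta\big).
$$
Since $\Theta<\beta$ and $N>Y^\beta$, this is at most $e^{-Y^\beta\ell^\beta}=e^{-L^\beta}$ for large $\ell$.

\medskip
{\bf Step 2.} \emph{Let $\ell\ge L_{\rm W}$, let $\Lambda',\Lambda''$ be disjoint suitable cubes with sides between $\ell$ and $L$, and let $J\subset I$ be an interval. The probability that both cubes are $E$-resonant for some $E\in J$ is at most $\nu_J(L)\,\ell^{-q}$, where}
$$
\nu_J(L)=\begin{cases}1&\text{if }|J|<\frac12e^{-L^\Theta},\\ 5(C_IL^d+2)&\text{otherwise.}\end{cases}
$$

{\it Proof.} Let $D$ be a maximal subset of $J$ with mutual distances at least $\delta/2$. Let $D'$ and $D''$ be the random sets of points of $D$ within distance $\delta$ of $\sigma(H_{\Lambda'})$ and of $\sigma(H_{\Lambda''})$, respectively. Every $E\in J$ is within $\delta/2$ of $D$, so the event in question implies $D'\cap D''\ne\emptyset$. By (INDY) and (W), its probability is at most
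$$
\sum_{s\in D}\PP\{s\in D'\}\,\PP\{s\in D''\}\le\ell^{-q}\,\EE\{\#D'\}.
$$
If $|J|<\delta/2$, then $\#D\le1$. In general, each point of $D'$ is within $\delta$ of an endpoint of $J$ or of a point of $\sigma(H_{\Lambda'})$ in the interior of $J$. By (WEYL) these are at most $C_IL^d+2$ points, and each has at most five points of $D$ within distance $\delta$. Thus $\#D'\le\nu_J(L)$.

\medskip
{\bf Step 3.} \emph{The recursion.} Put
$$
a=2M^4,\qquad\epsilon=(2aY^q)^{-1},\qquad L^*=\max\{\ell_*,L_{\rm W},(2a/\epsilon)^{1/q}\}.
$$
Let $J\subset I$ be an interval and $b_k=b_J(L_k)$, so that $b_0\le\epsilon$. Suppose that two disjoint suitable cubes $\Lambda,\tilde\Lambda$ of side $L_{k+1}$ are bad at the same $E\in J$. By Step 1, either one of $\cC(\Lambda)$, $\cC(\tilde\Lambda)$ contains four disjoint $E$-bad cubes of side $L_k$, or both contain an $E$-resonant cube. Four given disjoint cubes form two independent pairs, so they are bad at a common energy in $J$ with probability at most $b_k^2$. There are at most $2M^4$ quadruples in the first case and $M^2$ pairs in the second. With Step 2 we get
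\begin{equation}\label{rec}
b_{k+1}\le a\,b_k^2+a\,\nu_J(L_{k+1})L_k^{-q}.
\end{equation}

The last term is at most $C_1L_k^{d-q}$, with $C_1$ independent of $J$. So it is at most $\epsilon/2$ for $k\ge k_1$, with $k_1$ independent of $J$. Assume now that $|J|<\frac12\exp(-L_{k_1}^\Theta)$. Then for $k<k_1$ the last term equals $aL_k^{-q}$, which is again at most $\epsilon/2$. Since $a\epsilon=\frac12Y^{-q}\le\frac12$, induction gives $b_k\le\epsilon$ for all $k$, and \eqref{rec} implies
$$
b_{k+1}\le\tfrac12Y^{-q}b_k+C_1L_k^{d-q}.
$$
Thus $u_k=L_k^{q-d}b_k$ satisfies $u_{k+1}\le\frac12u_k+C_1Y^q$ and is bounded. Finally, $I$ is a finite union of such short intervals $J$, and $b_I\le\sum_Jb_J$.
\end{proof}

\section{Two-cube estimates imply strong dynamical localization}

Let now $H(\omega)$ be a measurable family of self-adjoint operators in $L^2(\RR^d)$. As in \cite{ds}, we require the following for all $\omega$ in a set $\Omega_1$ of full measure and all suitable $\Lambda$, with fixed constants $C_{\rm EDI}$, $C_{\rm tr}$ and $\kappa$.

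\medskip\noindent
{\bf (EDI)} $H(\omega)$ has pure point spectrum in $I_0$. If $u$ is a normalized eigenfunction with eigenvalue $E\in I_0\setminus\sigma(H_\Lambda(\omega))$, then
$$
\|\chi_\Lambda^\inn u\|\le C_{\rm EDI}\,\|\chi_\Lambda^\out R_\Lambda(E)\chi_\Lambda^\inn\|\,\|\chi_\Lambda^\out u\|.
$$

\noindent
{\bf (TR)} $\tr\big(\chi_\Lambda P_{I_0}(H(\omega))\chi_\Lambda\big)\le C_{\rm tr}|\Lambda|^\kappa$.

\medskip
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $|X|^p$ for multiplication by $|x|^p$. Here is the main result.

\begin{theorem}\label{main}
Assume {\rm (INDY), (GRI), (WEYL), (W), (EDI)} and {\rm (TR)}, and let $\xi_0>0$. There is $\overline L=\overline L(d,\beta,\Theta,q,\xi_0,C_{\rm geom},L_{\rm W})$ with the following property. Suppose that $I\subset I_0$ is an interval and
\begin{equation}\label{init}
b_I(L_0)\le L_0^{-2\xi_0}\quad\text{for some suitable }L_0\ge\overline L.
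\end{equation}
Then for $0\le p<q-d$ and compact $K\subset\RR^d$ there is a random variable $Z$ with $\EE\{Z\}<\infty$ such that
$$
\big\||X|^p\eta(H(\omega))\chi_K\big\|_2\le Z(\omega)\sup|\eta|
$$
for all $\omega\in\Omega_1$ and all bounded Borel functions $\eta$ vanishing outside $I$. In particular,
$$
\EE\big\{\big\||X|^p\eta(H(\omega))\chi_K\big\|\big\}<\infty.
$$
\end{theorem}

{\it Remark.} This contains \cite[Theorem 3.1]{ds}. Conditions (i) and (ii) there give (TR) and (W), condition (iii) implies $p<q-d$, and the estimate $G(I,L_0,L_0^{\beta-1},\xi_0)$ in (iv) is \eqref{init}. In \cite{ds} one has $\Theta<\frac12$ and $\beta>2\Theta$. Our restriction $\beta<1$ loses nothing, since \eqref{init} persists when $\beta$ is lowered.

Three points of reading should be recorded. First, (INDY) is worded in \cite{ds} for two cubes. We understand it as joint independence, which is how it is used in the induction quoted there. Second, the dependence of $\overline L$ on the scale $L_{\rm W}$ at which the Wegner estimate sets in is left implicit in \cite{ds}. Third, the arXiv version of (EDI) has an extra $u$ inside the resolvent factor. For normalized $u$ that version implies the one above.

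\medskip
The proof has two steps. Outside $B_I(L;x,y)$, every eigenfunction is small near $x$ or small near $y$, relative to its mass in the surrounding cube, and these masses are summable by (TR). This is the splitting of \cite{gk}. We then add up the contributions of the shells between consecutive scales, each of which consists of a bounded number of cubes.

\begin{proof}[{\bf Proof}]
Take $\overline L=\max\{L^*,\epsilon^{-1/(2\xi_0)}\}$, so that Theorem \ref{msa} applies. Let $\omega\in\Omega_1$ and $|\eta|\le1$, and abbreviate $H=H(\omega)$ and $P=P_I(H)$.

\medskip
{\bf Step 1.} \emph{If $L$ is suitable, $x,y\in\ZZ^d$ and $\omega\notin B_I(L;x,y)$, then}
$$
\|\chi_{L,x}^\inn\,\eta(H)\chi_{L,y}^\inn\|_2\le2h(L),\qquad h(L):=C_{\rm EDI}\,(C_{\rm tr}L^{d\kappa})^{1/2}e^{-L^\beta}.
$$

{\it Proof.} Let $(\phi_n)$ be an orthonormal basis of the range of $P$ with $H\phi_n=E_n\phi_n$. Let $G$ be the set of $n$ for which $\Lambda_L(x)$ is $E_n$-good. Let $P'$ be the projection onto the closed span of $\{\phi_n:n\in G\}$, and $P''=P-P'$. By (EDI) and (TR),
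$$
\|\chi_{L,x}^\inn P'\|_2^2=\sum_{n\in G}\|\chi_{L,x}^\inn\phi_n\|^2\le C_{\rm EDI}^2e^{-2L^\beta}\sum_n\|\chi_{\Lambda_L(x)}\phi_n\|^2\le h(L)^2.
$$
For $n\notin G$ the cube $\Lambda_L(y)$ is $E_n$-good, so in the same way $\|P''\chi_{L,y}^\inn\|_2=\|\chi_{L,y}^\inn P''\|_2\le h(L)$. The claim follows from $\eta(H)=P'\eta(H)+\eta(H)P''$.

\medskip
{\bf Step 2.} \emph{Summation over shells.} Choose $j$ with $K\subset\Lambda_{L_j/3}(0)$. By (TR),
$$
\|\eta(H)\chi_K\|_2\le\|P\chi_K\|_2\le(C_{\rm tr}L_j^{d\kappa})^{1/2}=:C_K.
$$
The shell $\Lambda_{3L_{k+1}}(0)\setminus\Lambda_{3L_k}(0)$ is the union of the cubes $\Lambda_{L_k/3}(x)$ with $x$ in
$$
\Gamma_k=\big\{\tfrac13L_kn:\ n\in\ZZ^d,\ 5\le|n|\le\tfrac12(9Y-1)\big\}.
$$
There are at most $(9Y)^d$ such $x$, and all satisfy $|x|\ge L_k$. For $k\ge j$ we estimate $\|\chi_{L_k,x}^\inn\eta(H)\chi_K\|_2$ by $C_K$ if $\omega\in B_I(L_k;x,0)$, and by Step 1 otherwise. Hence $\||X|^p\eta(H)\chi_K\|_2$ is at most
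$$
Z:=(2L_j)^pC_K+\sum_{k\ge j}(2L_{k+1})^p\sum_{x\in\Gamma_k}\big(2h(L_k)+C_K\mathbf 1_{B_I(L_k;x,0)}\big),
$$
which does not depend on $\eta$. By Theorem \ref{msa},
$$
\EE\{Z\}\le(2L_j)^pC_K+(2Y)^p(9Y)^d\sum_{k\ge j}L_k^p\big(2h(L_k)+C_KC\,L_k^{d-q}\big).
$$
This is finite because $L_k=Y^kL_0$ and $p<q-d$.
\end{proof}

Since $Z$ is the same for all $\eta$, we recover \cite[Corollary 3.2]{ds} as well.

\begin{corollary}\label{dyn}
Under the hypotheses of Theorem {\rm\ref{main}}, for $0\le p<q-d$ and compact $K$,
$$
\EE\Big\{\sup_{t\in\RR}\big\||X|^pe^{-itH(\omega)}P_I(H(\omega))\chi_K\big\|_2\Big\}<\infty.
$$
\end{corollary}

\begin{proof}[{\bf Proof}]
Take $\eta(E)=e^{-itE}\chi_I(E)$. The norm is lower semicontinuous in $t$, so the supremum may be restricted to rational $t$ and is measurable.
\end{proof}

\section{Applications}

Theorem \ref{main} can replace \cite[Theorem 3.1]{ds} wherever the latter is applied. In many models the Wegner estimate holds with every exponent, and then one interval serves for all moments.

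\begin{corollary}\label{all}
In addition to the hypotheses of Theorem {\rm\ref{main}}, assume that {\rm (W)} holds with every $q'>d$ in place of $q$, with $L_{\rm W}$ depending on $q'$. Then the conclusions of Theorem {\rm\ref{main}} and Corollary {\rm\ref{dyn}} hold on $I$ for all $p\ge0$.
\end{corollary}

\begin{proof}[{\bf Proof}]
By Theorem \ref{msa}, $b_I(L_k)\le L_k^{-(q-d)/2}$ for all large $k$. Apply Theorem \ref{main} with an exponent $q'>p+d$, with $\xi_0=\frac14(q-d)$, and with a sufficiently large $L_k$ as the initial scale.
\end{proof}

An example is the alloy-type model with H\"older continuous single-site measure in \cite[Section 4.1]{ds}, where the Wegner estimate is recorded for arbitrary $q$. Given the model estimates collected there, Corollary \ref{all} removes the upper bound on $p$ from \cite[Theorem 4.2]{ds}. That a single initial estimate can yield all moments was first shown in \cite{gk}, by means of the bootstrap multi-scale analysis.

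\end{document}
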